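\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,textwidth=6.25in,textheight=8.7in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\title[Constants in Bennett's multilinear inequality]{The constants in Bennett's multilinear inequality are unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We identify the least norm of a real $m$-linear form with coefficients $\pm1$ on $\ell_2^n$ when $m$ is large in terms of $n$. It equals the least maximum on $\Spin(n)$ among finitely many explicit linear functionals, and it lies between $n^{3/4}/4$ and $3n\sqrt{\log n}$. Hence the optimal uniform constant in the real $m$-linear Bennett, or Kahane--Salem--Zygmund, inequality, which is $\sqrt{8/5}$ for $m=2$, tends to infinity with $m$. The least norm on $\ell_p^n$ has the same limit for every $p$ with $\log_34<p\le2$.
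\end{abstract}
\maketitle

\section{Introduction}
We prove that the real multilinear version of Bennett's inequality admits no constant independent of the degree. The proof reduces the choice of signs in high degree to an extremal problem on the spin group.

The use of random signs to produce polynomials of small norm originates with Salem and Zygmund \cite{SZ} and Kahane \cite{Kahane}. Multilinear forms of this kind on Hilbert spaces were used by Varopoulos \cite{Var} in connection with von Neumann's inequality. Bennett \cite{Bennett} treated bilinear forms with arbitrary dimensions and exponents, and \cite{AR} contains a general multilinear statement.

Call a real multilinear form a \emph{sign form} if all its coefficients are $\pm1$. For all $p_1,\dots,p_m\in[2,\infty]$ and all $n_1,\dots,n_m$ there is a sign form $T$ on $\ell_{p_1}^{n_1}\times\dots\times\ell_{p_m}^{n_m}$ such that
\begin{equation}\label{intro:bennett}
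 \norm T\le C_m\max_k\sqrt{n_k}\;\prod_{k=1}^m n_k^{1/2-1/p_k}.
\end{equation}
Here $C_m$ denotes the least constant that works for all dimensions and exponents. Pellegrino and Raposo \cite{PR2} proved that $C_2\le\sqrt{8/5}$. N\'u\~nez-Alarc\'on, Pellegrino, Raposo and Serrano-Rodr\'iguez \cite{NPRS} showed that equality holds, and determined the bilinear constant for each pair of exponents in $[2,\infty]$.

Much less is known for $m\ge3$. Random signs give $C_m=O(\sqrt{m\log m})$; see \cite{TS}. When all the exponents are infinite and $m$ is fixed, any constant greater than one works in large dimensions \cite{PR}. For Hilbert spaces, Pellegrino and Raposo \cite{PR3} characterized the sign forms that attain the constant one, and proved gaps above one that tend to zero with the dimension. Without the restriction to signs, the corresponding quantity is the best rank-one approximation ratio. Its trivial bound is attained in cubic formats of order at least three only in dimensions $1,2,4,8$ \cite{LNSU}, and probabilistic estimates are given in \cite{KT}. We know of no earlier lower bound for $C_m$ that exceeds the bilinear value.

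We show that $C_m\to\infty$, and that the exponent of the dimension itself has to change if the constant is to be independent of $m$. For each $n$, the least norm of a sign form on $(\ell_2^n)^m$ is eventually constant in $m$, and Theorem~\ref{thm:reduction} identifies its final value $\sigma_n$. In every fixed degree the least norm has order $\sqrt n$, whereas $\sigma_n\ge n^{3/4}/4$ (Theorem~\ref{thm:growth}). The same number $\sigma_n$ governs a range of exponents below two (Theorem~\ref{thm:below}).

\subsection*{Dimensions at most eight}
Let $\kappa_m(n,p)$ be the least norm of a sign form on $(\ell_p^n)^m$, and put $\kappa_m(n)=\kappa_m(n,2)$. Fixing a variable at a basis vector, or restricting to coordinate subspaces, turns a sign form into a sign form. Thus $\kappa_m(n,p)$ is nondecreasing in $m$ and in $n$. Since $\|x\|_2\le n^{1/2-1/p}\|x\|_p$ for $p\ge2$, we also have
\begin{equation}\label{intro:sup}
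 C_m=\sup_{n\ge1}\frac{\kappa_m(n)}{\sqrt n}.
\end{equation}

In small dimensions the degree has no effect. For $d\in\{1,2,4,8\}$, identify $\R^d$ with the reals, the complex numbers, the quaternions or the octonions. The sum of the coordinates of $(\cdots(x^1x^2)\cdots)x^m$ is a sign form of norm $\sqrt d$. In the other direction, $\kappa_2(n)\ge\sqrt n$. Moreover $\kappa_2(3)\ge2$, because two sign vectors of length three have odd inner product, and $\kappa_2(5)\ge\sqrt8$ by \cite[Section 1]{NPRS}. For every $m\ge2$ we obtain
\begin{equation}\label{intro:small}
\begin{array}{c|cccc}
 n&1&2&3,\,4&5,\,6,\,7,\,8\\\hline
 \kappa_m(n)&1&\sqrt2&2&\sqrt8
\end{array}
\end{equation}
So $\sqrt{8/5}$ is the optimal uniform constant in every degree as long as all the dimensions are at most eight.

\subsection*{Reduction to the spin group}
In higher dimensions, products in a Clifford algebra still give sign forms whose norms are bounded independently of $m$. Our first task is to show that no other construction does better. By Ramsey's theorem, a sign form of very large degree has a restriction whose coefficients depend only on the word formed by the nonzero indices. This is the device behind the spreading models of Brunel and Sucheston \cite{BS}. Bessel's inequality then forces the Clifford relations at almost every position of a long word. The steps are
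\[
\begin{gathered}
 \text{sign forms of large degree}\ \longrightarrow\ \text{sign functions on words}\\[3pt]
 \longrightarrow\ \text{Clifford relations at most positions}\\[3pt]
 \longrightarrow\ \boxed{\text{sign functionals on }\Spin(n).}
\end{gathered}
\]

The second task is to bound such a functional from below. As in Bernstein's method for gradient estimates, we maximize a combination of a function and its derivatives. At the maximum, the Hessian gives a positive quadratic form on bivectors that differs from a multiple of the identity by an alternating tensor. Such forms also occur in semidefinite relaxations for fermionic systems \cite{HO}. We estimate them by using the positivity of a cubic trace, in the spirit of the cubic eigenvalue sums used for dense graphs in \cite{BRST}.

All forms and algebras below are real. Coordinates in $\R^n$ are numbered $0,1,\dots,r$, where $r=n-1$, and $\R^r$ is identified with the span of $e_1,\dots,e_r$. We write $|x|$ for the Euclidean norm of a vector, $|u|$ for the length of a word and $\norm M_{\rm HS}$ for the Hilbert--Schmidt norm of a matrix. From now on $n\ge2$.

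\section{Main results}\label{sec:main}
Consider the Clifford algebra generated by $e_0,\dots,e_r$, with $e_ae_b+e_be_a=2\delta_{ab}$. Its even part $\mathcal C_n$ has as a basis the $2^{n-1}$ products
\[
 e_S=e_{a_1}\cdots e_{a_k},\qquad S=\{a_1<\dots<a_k\},\quad k\text{ even}.
\]
The compact group $\Spin(n)\subset\mathcal C_n$ consists of the products of an even number of unit vectors of $\R^n$. It is a double cover of $SO(n)$; see \cite[Chapter I]{LM}. A \emph{sign functional} is a linear map $\ell:\mathcal C_n\to\R$ with $\ell(e_S)\in\{-1,1\}$ for every $S$. Define
\begin{equation}\label{eq:sigma}
 \sigma_n=\min_{\ell}\ \max_{g\in\Spin(n)}|\ell(g)|,
\end{equation}
the minimum being taken over the sign functionals.

\begin{theorem}[Reduction to the spin group]\label{thm:reduction}
For all $m$ and $n$ one has $\kappa_m(n)\le\sigma_n$. For every $n$ there is an integer $m_0(n)$ such that
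\begin{equation}\label{eq:reduction}
 \boxed{\kappa_m(n)=\sigma_n\qquad\text{for all }m\ge m_0(n).}
\end{equation}
\end{theorem}

\begin{theorem}[Growth of the constants]\label{thm:growth}
For every $n\ge2$,
\begin{equation}\label{eq:growth}
 \boxed{\tfrac14\,n^{3/4}\le\sigma_n\le3n\sqrt{\log n}.}
\end{equation}
Consequently $C_m\to\infty$ as $m\to\infty$. An estimate $\kappa_m(n)\le Cn^\alpha$, with $C$ independent of $m$ and $n$, holds for every $\alpha>1$ and fails for every $\alpha<3/4$.
\end{theorem}

For $p\le2$ and fixed $m$, the number $\kappa_m(n,p)$ has order $n^{1-1/p}$; see \cite{AR}. In high degree the dependence on $p$ disappears in the following range.

\begin{theorem}[Exponents below two]\label{thm:below}
If $\log_34<p\le2$, then for every $n$,
\[
 \lim_{m\to\infty}\kappa_m(n,p)=\sigma_n.
\]
In particular, the constants $\sup_n\kappa_m(n,p)/n^{1-1/p}$ tend to infinity with $m$.
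\end{theorem}

We do not determine the exact order of $\sigma_n$ within \eqref{eq:growth}. The threshold $m_0(n)$ comes from Ramsey's theorem and is enormous, so the proof gives no useful rate for $C_m$. The lower bounds do not apply to a fixed exponent $p>2$.

\subsection*{Two examples}
\emph{Dimension three.} The algebra $\mathcal C_3$ is the algebra of quaternions and $\Spin(3)$ is its unit sphere. Every sign functional has maximum $2$ on this sphere. Hence $\sigma_3=2$, in agreement with \eqref{intro:small}.

\smallskip
\noindent\emph{Dimension $226$.} Proposition~\ref{prop:lower} gives
\[
 \frac{\sigma_{226}^2}{226}\ge\frac{224\cdot223}{132\cdot226}>\frac53>\frac85.
\]
Thus the bilinear constant fails in this dimension in all sufficiently large degrees.

\section{Words and the Clifford relations}\label{sec:words}
Let $\mathcal P$ be the algebra of polynomials in noncommuting letters $X_1,\dots,X_r$. Its monomials are called words. For $x\in\R^n$ and $y\in\R^r$ put
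\[
 \xi(x)=x_0+\sum_{a=1}^rx_aX_a,\qquad X_y=\sum_{a=1}^ry_aX_a.
\]
Let $\gamma:\mathcal P\to\mathcal C_n$ be the homomorphism with $\gamma(X_a)=e_0e_a$. Then $\gamma(\xi(x))=e_0x$, and $\gamma$ annihilates
\begin{equation}\label{eq:relations}
 R_{ab}=X_aX_b+X_bX_a+2\delta_{ab},\qquad 1\le a,b\le r.
\end{equation}
Modulo these relations, every word can be reduced to plus or minus a word with strictly increasing indices, and no step of the reduction increases the length. Up to sign, $\gamma$ maps the $2^r$ increasing words bijectively onto the basis of $\mathcal C_n$.

Every $g\in\Spin(n)$ can be written as
\begin{equation}\label{eq:factor}
 g=(e_0x^1)\cdots(e_0x^n),\qquad |x^1|=\dots=|x^n|=1.
\end{equation}
Indeed, a rotation is a product of an even number, at most $n$, of reflections. Hence $\pm g$ is a product of that many unit vectors. Each consecutive pair satisfies $xy=(e_0x')(e_0y)$, where $x'=e_0xe_0$ is a unit vector. It remains to append factors $e_0e_0=1$ and to absorb the sign into $x^1$.

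\subsection{Homogeneous restrictions}
A \emph{sign function of length $N$} assigns a value $c(w)\in\{-1,1\}$ to each word $w$ of length at most $N$. We extend it linearly to polynomials of degree at most $N$.

\begin{lemma}[Reduction to words]\label{lem:ramsey}
Given $n$ and $N$, the following holds for all sufficiently large $m$. If a sign form on $(\ell_p^n)^m$ has norm at most $K$, then there is a sign function $c$ of length $N$ such that
\begin{equation}\label{eq:wordbound}
 \bigl|c\bigl(\xi(x^1)\cdots\xi(x^k)\bigr)\bigr|\le K\,\|x^1\|_p\cdots\|x^k\|_p\qquad(0\le k\le N).
\end{equation}
\end{lemma}
\begin{proof}
Let $J=\{j_1<\dots<j_k\}\subset\{1,\dots,m\}$. For $(a_1,\dots,a_k)\in\{1,\dots,r\}^k$, consider the coefficient of the form with index $a_i$ in position $j_i$ and index $0$ in every other position. Colour $J$ by the list of these $r^k$ signs.

Apply Ramsey's theorem successively for $k=1,\dots,N$. For large $m$ we obtain a set $I$ of $N$ positions in which the colour of a subset depends only on its size. Let $c(X_{a_1}\cdots X_{a_k})$ be the corresponding common sign, and let $c(1)$ be the coefficient whose indices are all zero.

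Now fix the variables outside $I$ at $e_0$. The resulting $N$-linear form is $c(\xi(x^1)\cdots\xi(x^N))$, since the two forms have the same coefficients. This proves \eqref{eq:wordbound} for $k=N$. The other cases follow from $\xi(e_0)=1$.
\end{proof}

\subsection{Counting the violations}
\begin{lemma}\label{lem:bessel}
Let $y_1,\dots,y_k\in\R^r$, and let $c$ be a sign function of length at least $2k$. Suppose that
\[
 \Bigl|c\Bigl(\prod_{j=1}^k\tfrac12(1+\eta_jX_{y_j})^2\Bigr)\Bigr|\le K\qquad\text{for all }\eta\in\{-1,1\}^k,
\]
the factors being taken in increasing order of $j$. Then
\begin{equation}\label{eq:bessel}
 \sum_{j=1}^kc\bigl(X_{y_1}\cdots X_{y_{j-1}}(1+X_{y_j}^2)X_{y_{j+1}}\cdots X_{y_k}\bigr)^2\le4K^2.
\end{equation}
\end{lemma}
\begin{proof}
For $\eta=\pm1$ one has
\[
 \tfrac\eta2(1+\eta X_y)^2=X_y+\tfrac\eta2(1+X_y^2).
\]
Thus $\eta\mapsto c\bigl(\prod_j(X_{y_j}+\frac{\eta_j}2(1+X_{y_j}^2))\bigr)$ is bounded in modulus by $K$ on $\{-1,1\}^k$. Apply Bessel's inequality to its Walsh coefficients of degree one.
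\end{proof}

For a set $\mathcal E$ of pairs of words, let $\beta(i,j)$ be the proportion of the pairs $(u,w)$ with $|u|=i$ and $|w|=j$ that belong to $\mathcal E$.

\begin{lemma}[Choice of a prefix and a suffix]\label{lem:select}
Let $A>0$, and let $L,M$ be positive integers with $M>2A(L+1)^2r^{2L}$. Suppose that
\[
 \sum_{i+j=k}\beta(i,j)\le A\qquad(0\le k\le2M+L).
\]
Then there are words $u,w$ of length less than $M$ such that $(uu',w'w)\notin\mathcal E$ whenever $|u'|+|w'|\le L$.
\end{lemma}
\begin{proof}
Choose $i,j$ independently and uniformly in $\{0,\dots,M-1\}$, and then choose independent uniform words $u,w$ of these lengths. For fixed $u',w'$, the probability that $(uu',w'w)\in\mathcal E$ is at most
\[
 \frac{r^L}{M^2}\sum_{0\le i,j<M}\beta(i+|u'|,j+|w'|)\le\frac{2Ar^L}M,
\]
because $i+j$ takes fewer than $2M$ values. There are at most $(L+1)^2r^L$ pairs $(u',w')$, so these probabilities add up to less than one.
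\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\ell$ be a sign functional. A product of elements $e_0e_a$ equals $\pm e_S$ for some $S$. Therefore
\[
 T(x^1,\dots,x^m)=\ell\bigl((e_0x^1)\cdots(e_0x^m)\bigr)
\]
is a sign form, and its norm is at most the maximum of $|\ell|$ on $\Spin(n)$. This gives $\kappa_m(n)\le\sigma_n$.

For the converse we first fix the parameters. There are finitely many nonzero quadratic forms on $\R^r$ whose coefficients belong to $\{0,\pm2\}$. Let $\delta>0$ be the least of their mean squares on the unit sphere. Put $A=4\sigma_n^2/\delta$ and $L=n$, choose $M$ as in Lemma~\ref{lem:select}, and set $N=2(2M+n+1)$. All these numbers depend only on $n$. For large $m$, Lemma~\ref{lem:ramsey} gives a sign function $c$ of length $N$ satisfying \eqref{eq:wordbound} with $p=2$ and $K=\kappa_m(n)\le\sigma_n$.

For words $u,w$ with $|u|+|w|\le2M+n$, consider
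\[
 q_{u,w}(y)=c\bigl(u(|y|^2+X_y^2)w\bigr)=\frac12\sum_{a,b=1}^ry_ay_b\,c(uR_{ab}w).
\]
Each coefficient of this quadratic form is a sum of two signs. Let $\mathcal E$ be the set of pairs with $q_{u,w}\ne0$.

Let $k\le2M+n$, and choose $y_1,\dots,y_{k+1}$ independently and uniformly on the unit sphere of $\R^r$. Each $(1\pm X_{y_j})/\sqrt2$ has the form $\xi(x)$ with $|x|=1$, so Lemma~\ref{lem:bessel} applies. The vectors $y_j$ have covariance $I/r$. Hence the expectation of the $j$th term of \eqref{eq:bessel} is the average, over $|u|=j-1$ and $|w|=k+1-j$, of the mean square of $q_{u,w}$ on the sphere. It follows that
\[
 \delta\sum_{i+j=k}\beta(i,j)\le4K^2\le\delta A.
\]

By Lemma~\ref{lem:select} there are words $u,w$ such that $c'(z)=c(uzw)$ vanishes on $u'R_{ab}w'$ whenever $|u'|+|w'|\le n$. Define a sign functional $\ell$ by requiring $\ell(\gamma(z))=c'(z)$ for the increasing words $z$. Reduction by the relations \eqref{eq:relations} extends this identity to all polynomials of degree at most $n$. If $g\in\Spin(n)$ is written as in \eqref{eq:factor}, then
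\[
 |\ell(g)|=\bigl|c\bigl(u\,\xi(x^1)\cdots\xi(x^n)\,w\bigr)\bigr|\le K
\]
by \eqref{eq:wordbound}, since $X_a=\xi(e_a)$. Hence $\sigma_n\le\kappa_m(n)$.
\end{proof}

\section{Sign functionals on the spin group}\label{sec:spin}
For skew-symmetric $r\times r$ matrices $W,W'$ write
\[
 \langle W,W'\rangle=\sum_{a<b}W_{ab}W'_{ab}=-\tfrac12\tr(WW'),\qquad
 \widehat W=\sum_{a<b}W_{ab}\,e_ae_b\in\mathcal C_n.
\]
Then $\exp(t\widehat W)\in\Spin(n)$ for all real $t$. An alternating tensor $(Y_{abc})_{a,b,c=1}^r$ has skew-symmetric slices $Y_a=(Y_{abc})_{b,c}$. We associate with it the Gram matrix $M$ and the number $B$ given by
\begin{equation}\label{eq:MB}
 M_{ab}=\langle Y_a,Y_b\rangle,\qquad B=r\norm M_{\rm HS}+\tfrac32\tr M.
\end{equation}

\subsection{Positive forms on bivectors}
\begin{lemma}[A cubic trace inequality]\label{lem:trace}
Let $\lambda$ be a linear functional on $\mathcal C_n$ such that $\lambda(1)>0$ and $\lambda(\widehat W^2)\le0$ for every skew-symmetric $W$. Then every alternating tensor $Y$ satisfies
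\[
 -\sum_{a=1}^r\lambda(\widehat Y_a^{\,2})\le B\,\lambda(1).
\]
\end{lemma}
\begin{proof}
Assume that $\lambda(1)=1$. Put $\omega_{abcd}=-\lambda(e_ae_be_ce_d)$ when the four indices are distinct, and $\omega_{abcd}=0$ otherwise. This tensor is alternating. Each basic bivector $e_ae_b$ has square $-1$, and two of them anticommute if they share exactly one index. Therefore
\[
 -\lambda(\widehat W^2)=\langle W,W\rangle+\sum_{a<b,\ c<d}\omega_{abcd}W_{ab}W_{cd}.
\]
By assumption this quadratic form is nonnegative. It thus equals $\sum_s\langle Z_s,W\rangle^2$ for finitely many skew-symmetric matrices $Z_s$. Comparing coefficients, and using skew-symmetry, we find for all indices
\[
 Q_{ab,cd}:=\sum_s(Z_s)_{ab}(Z_s)_{cd}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}+\omega_{abcd}.
\]
As an operator on $\R^r\otimes\R^r$, the matrix $Q$ is positive semidefinite and has trace $r(r-1)$.

On the same space consider the symmetric operators
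\[
 H=\sum_sZ_s\otimes Z_s,\qquad G=\sum_aY_a\otimes Y_a.
\]
We have $H_{ab,cd}=Q_{ac,bd}$ and $\omega_{acbd}=-\omega_{abcd}$. Hence $\omega$ cancels in the sum of $H$ and $Q$:
\begin{equation}\label{eq:HQ}
 H+Q=D+I-2F,\qquad D_{ab,cd}=\delta_{ab}\delta_{cd},\quad F_{ab,cd}=\delta_{ad}\delta_{bc}.
\end{equation}
Here $F$ is the flip, and $D=\Delta\Delta^t$ with $\Delta=\sum_ae_a\otimes e_a$.

Since $Y$ is alternating, $(G\Delta)_{bc}=\sum_{a,d}Y_{abd}Y_{acd}=2M_{bc}$. The trace of a Kronecker product is the product of the traces, and $\tr((W\otimes W)F)=\tr(W^2)$. These facts give
\begin{gather*}
 \tr G=0,\qquad \tr(GD)=2\tr M,\qquad \tr(GF)=-2\tr M,\\
 \tr(G^2)=\tr(G^2D)=4\norm M_{\rm HS}^2.
\end{gather*}
They also give
\begin{equation}\label{eq:traces}
 \tr(GH)=\sum_{a,s}\bigl(\tr Y_aZ_s\bigr)^2=-4\sum_a\lambda(\widehat Y_a^{\,2}),\qquad
 \tr(G^2H)=\sum_{a,b,s}\bigl(\tr Y_aY_bZ_s\bigr)^2\ge0.
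\end{equation}
From the last inequality, \eqref{eq:HQ} and $I-2F\le3I$ we obtain
\[
 \tr(G^2Q)\le\tr(G^2D)+3\tr(G^2)=16\norm M_{\rm HS}^2.
\]
As $Q\ge0$, the Cauchy--Schwarz inequality yields
\[
 |\tr(GQ)|\le\bigl(\tr Q\cdot\tr(G^2Q)\bigr)^{1/2}\le4r\norm M_{\rm HS}.
\]
Using \eqref{eq:HQ} once more, we conclude that $\tr(GH)=6\tr M-\tr(GQ)\le4B$. By \eqref{eq:traces}, this is the assertion.
\end{proof}

\subsection{A gradient estimate}
\begin{lemma}\label{lem:gradient}
Let $v$ be a linear map from $\mathcal C_n$ to a Euclidean space, with $|v(g)|\le1$ for all $g\in\Spin(n)$. Then every alternating tensor $Y$ satisfies
\[
 \sum_{a=1}^r|v(\widehat Y_a)|^2\le4B.
\]
\end{lemma}
\begin{proof}
We may assume that the left side is positive, so that $B>0$. Define positive semidefinite quadratic forms on $\mathcal C_n$ by
\[
 \Phi(z)=\sum_a|v(z\widehat Y_a)|^2,\qquad \Psi(z)=\Phi(z)+2B|v(z)|^2,
\]
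and write $\Psi(\cdot,\cdot)$ for the symmetric bilinear form associated with $\Psi$. Let $g$ maximize $\Psi$ on $\Spin(n)$, and put $\lambda(z)=\Psi(g,gz)$. Then $\lambda(1)=\Psi(g)>0$.

For each skew-symmetric $W$, the second derivative of $t\mapsto\Psi(g\exp(t\widehat W))$ at zero is $2\Psi(g\widehat W)+2\lambda(\widehat W^2)$. This number is nonpositive, so
\[
 -\lambda(\widehat W^2)\ge\Psi(g\widehat W)\ge2B|v(g\widehat W)|^2\ge0.
\]
Thus Lemma~\ref{lem:trace} applies to $\lambda$. Taking $W=Y_a$ and summing over $a$, we get
\[
 2B\,\Phi(g)\le B\,\Psi(g)\le B\bigl(\Phi(g)+2B\bigr).
\]
Hence $\Phi(g)\le2B$, and therefore $\Phi(1)\le\Psi(1)\le\Psi(g)\le4B$.
\end{proof}

\begin{proposition}\label{prop:lower}
For every $n\ge4$,
\[
 \sigma_n^2\ge\frac{(n-2)(n-3)}{8\sqrt{n-1}+12}.
\]
\end{proposition}
\begin{proof}
Let $\ell$ attain the minimum in \eqref{eq:sigma}. For distinct $a,b,c\in\{1,\dots,r\}$ put $Y_{abc}=\ell(e_0e_ae_be_c)$, and put $Y_{abc}=0$ otherwise. Then $Y$ is alternating and $M_{aa}=\binom{r-1}2$ for every $a$. Define $v:\mathcal C_n\to\R^r$ by
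\[
 v_a(z)=\frac1{2\sigma_n}\,\ell\bigl(e_0(e_az+ze_a)\bigr).
\]
If $g\in\Spin(n)$ and $y\in\R^r$ is a unit vector, then $e_0yg$ and $e_0gy$ belong to $\Spin(n)$. Hence $|v(g)|\le1$.

For $b\ne c$, the generator $e_a$ commutes with $e_be_c$ when $a\notin\{b,c\}$ and anticommutes with it otherwise. Therefore $v_a(\widehat W)=\langle Y_a,W\rangle/\sigma_n$. Lemma~\ref{lem:gradient} and the inequality $\tr M\le\sqrt r\norm M_{\rm HS}$ give
\[
 \sigma_n^{-2}\norm M_{\rm HS}^2\le4B\le(4r+6\sqrt r)\norm M_{\rm HS}.
\]
The result follows because $\norm M_{\rm HS}\ge\sqrt r\binom{r-1}2$.
\end{proof}

\subsection{Random signs}
\begin{proposition}\label{prop:upper}
For every $n\ge2$ one has $\sigma_n\le3n\sqrt{\log n}$.
\end{proposition}
\begin{proof}
Since $\sigma_2=\sqrt2$, assume that $n\ge3$, and put $d=\binom n2$. Every rotation is a product of $d$ rotations in coordinate planes, taken in a fixed order (the Givens factorization). Hence there are basic bivectors $b_1,\dots,b_d$ such that $\Spin(n)$ consists of the products
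\[
 g(t)=(\cos t_1+b_1\sin t_1)\cdots(\cos t_d+b_d\sin t_d),\qquad t\in\R^d.
\]
Let $\Gamma$ be the set of the $n^d$ vectors $t$ whose coordinates lie in $\{k\pi/n:0\le k<n\}$. The regular $2n$-gon inscribed in the unit circle has inradius $\cos(\pi/2n)$, and
\[
 \cos(\pi/2n)^d\ge1-\frac{d\pi^2}{8n^2}\ge1-\frac{\pi^2}{16}>\frac13.
\]
By multilinearity in the pairs $(\cos t_j,\sin t_j)$, every linear functional $\ell$ satisfies
\[
 \max_{g\in\Spin(n)}|\ell(g)|\le3\max_{t\in\Gamma}|\ell(g(t))|.
\]

Multiplication by a unit vector preserves the Euclidean norm of the coefficients in the Clifford algebra. Thus each $g=\sum_Sg_Se_S\in\Spin(n)$ has $\sum_Sg_S^2=1$. Choose the signs $\ell(e_S)$ independently and uniformly. By Hoeffding's inequality, the probability that $|\ell(g(t))|>n\sqrt{\log n}$ for some $t\in\Gamma$ is at most $2n^{d-n^2/2}=2n^{-n/2}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
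The upper bound is Proposition~\ref{prop:upper}. For $n\le256$ we have $\sigma_n\ge\kappa_2(n)\ge\sqrt n\ge n^{3/4}/4$. For $n\ge257$ we have $8\sqrt{n-1}+12\le9\sqrt n$ and $(n-2)(n-3)\ge9n^2/16$, so Proposition~\ref{prop:lower} gives $\sigma_n^2\ge n^{3/2}/16$. This proves \eqref{eq:growth}.

By Theorem~\ref{thm:reduction}, $\sup_m\kappa_m(n)=\sigma_n$, which gives the assertion about $\alpha$. Finally, the sequence $(C_m)$ is nondecreasing, and \eqref{intro:sup} shows that its limit is $\sup_n\sigma_n/\sqrt n=\infty$.
\end{proof}

\section{Exponents below two}\label{sec:below}
Fix $p$ with $\log_34<p\le2$. The sequence $\kappa_m(n,p)$ is nondecreasing in $m$ and is bounded by $\sigma_n$, since $\kappa_m(n,p)\le\kappa_m(n)$. Let $K$ be its limit. We have to prove that $K\ge\sigma_n$. Lemma~\ref{lem:ramsey} and a diagonal argument give a sign function $c$, defined on all words, that satisfies \eqref{eq:wordbound} for every $k$.

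\subsection{Rotations and squares}
We use the following form of Bernstein's inequality \cite[Section 11.4]{Boas}. If $f$ is entire of exponential type at most one, and is real and bounded in modulus by $K$ on $\R$, then $f(0)^2+f'(0)^2\le K^2$.

Call a product \emph{admissible} if each of its factors is either $\xi(x)$ with $\|x\|_p\le1$ or a \emph{rotation} $\cos\theta+X_a\sin\theta$.

\begin{lemma}\label{lem:rotations}
Every admissible product $z$ satisfies $|c(z)|\le K$.
\end{lemma}
\begin{proof}
We argue by induction on the number of rotations, starting from \eqref{eq:wordbound}. Write $z=s(\cos\theta+X_a\sin\theta)s'$. The sequence $c(sX_a^ks')$ is bounded, so
\[
 f(t)=\sum_{k\ge0}c(sX_a^ks')\frac{t^k}{k!}=\lim_{N\to\infty}c\bigl(s(1+tX_a/N)^Ns'\bigr)
\]
is entire of exponential type at most one. For real $t$, the induction hypothesis bounds the modulus of the last expression by $K(1+|t/N|^p)^{N/p}$. This tends to $K$ because $p>1$. Bernstein's inequality now gives $|c(z)|=|f(0)\cos\theta+f'(0)\sin\theta|\le K$.
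\end{proof}

Lemma~\ref{lem:bessel} therefore applies whenever the $y_j$ are basis vectors. Let $\mathcal E$ be the set of pairs $(u,w)$ such that $c(u(1+X_a^2)w)\ne0$ for some $a$. A nonzero value has modulus two. Averaging \eqref{eq:bessel} over the basis vectors gives
\[
 \sum_{i+j=k}\beta(i,j)\le rK^2\qquad(k\ge0).
\]
For each $L$, take the words $u_L,w_L$ provided by Lemma~\ref{lem:select}. Let $c'$ be the pointwise limit of a subsequence of the sign functions $z\mapsto c(u_Lzw_L)$. Then $c'$ is a sign function on all words, and it is bounded in modulus by $K$ on admissible products. It vanishes on the two-sided ideal generated by the polynomials $1+X_a^2$.

\subsection{Anticommutation}
\begin{lemma}\label{lem:anticommute}
If $a\ne b$, then $c'(u(X_aX_b+X_bX_a)w)=0$ for all words $u,w$.
\end{lemma}
\begin{proof}
Put $\phi(z)=c'(uzw)$ and work modulo the relations $X_a^2=X_b^2=-1$. Then $U=X_aX_b$ has inverse $X_bX_a$, and $\phi(U^k)=\pm1$ for all $k\in\mathbb Z$. Let $V=U+U^{-1}$ and
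\[
 f(\zeta)=\sum_{j\ge0}\phi(V^j)\,\zeta^{-j-1},\qquad|\zeta|>2.
\]
Substituting $\zeta=q+q^{-1}$ with $|q|<1$, we obtain
\begin{equation}\label{eq:poisson}
 f(q+q^{-1})=\frac q{1-q^2}\sum_{k\in\mathbb Z}q^{|k|}\phi(U^k).
\end{equation}
This formula continues $f$ analytically to the complement of $[-2,2]$.

Next, $V\mp2=\pm(X_a\pm X_b)^2$ and $\|e_a\pm e_b\|_p=2^{1/p}$. With $\rho=4^{1/p}$ it follows that $|\phi((V\mp2)^j)|\le K\rho^j$. The expansions
\[
 f(\zeta)=\sum_{j\ge0}\phi\bigl((V\mp2)^j\bigr)(\zeta\mp2)^{-j-1}
\]
continue $f$ to the domains $|\zeta-2|>\rho$ and $|\zeta+2|>\rho$. Any two of our three domains have a connected intersection that contains all large $\zeta$. The continuations therefore agree, and $f$ is analytic outside $[2-\rho,\rho-2]$.

The hypothesis on $p$ means that $\rho-2<1$. Hence $\phi(V^j)\to0$. These numbers are integers, so $f$ is a polynomial in $1/\zeta$. Finally, put $q=i\tau$ in \eqref{eq:poisson} and let $\tau\uparrow1$. We get $f(\zeta)=O(1/|\zeta|)$ as $\zeta\to0$ along the negative imaginary axis. Thus $f$ has at most a simple pole at zero, and $\phi(V)=0$.
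\end{proof}

We have shown that $c'$ vanishes on the ideal generated by the relations \eqref{eq:relations}. Hence $c'=\ell\circ\gamma$ for a sign functional $\ell$. The images $\cos\theta+e_0e_a\sin\theta$ of the rotations generate $\Spin(n)$, and products of rotations are admissible. Thus $|\ell|\le K$ on $\Spin(n)$ and $\sigma_n\le K$. Together with \eqref{eq:growth}, this proves Theorem~\ref{thm:below}.

\begin{thebibliography}{99}
\bibitem{AR} N. G. Albuquerque and L. Rezende, \emph{Asymptotic estimates for unimodular multilinear forms with small norms on sequence spaces}, Bull. Braz. Math. Soc. (N.S.) \textbf{52} (2021), 23--39.
\bibitem{BRST} I. Balla, E. R\"aty, B. Sudakov and I. Tomon, \emph{Note on the second eigenvalue of regular graphs}, arXiv:2311.07629.
\bibitem{Bennett} G. Bennett, \emph{Schur multipliers}, Duke Math. J. \textbf{44} (1977), 603--639.
\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.
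\bibitem{BS} A. Brunel and L. Sucheston, \emph{On $B$-convex Banach spaces}, Math. Systems Theory \textbf{7} (1974), 294--299.
\bibitem{HO} M. B. Hastings and R. O'Donnell, \emph{Optimizing strongly interacting fermionic Hamiltonians}, arXiv:2110.10701.
\bibitem{Kahane} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.
\bibitem{KT} K. Kozhasov and J. Tonelli-Cueto, \emph{Probabilistic bounds on best rank-one approximation ratio}, arXiv:2201.02191.
\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.
\bibitem{LNSU} Z. Li, Y. Nakatsukasa, T. Soma and A. Uschmajew, \emph{On orthogonal tensors and best rank-one approximation ratio}, SIAM J. Matrix Anal. Appl. \textbf{39} (2018), 400--425.
\bibitem{NPRS} D. N\'u\~nez-Alarc\'on, D. M. Pellegrino, A. Raposo Jr. and D. M. Serrano-Rodr\'iguez, \emph{The optimal constants in Bennett's bilinear inequality}, arXiv:2611.41426.
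\bibitem{PR} D. Pellegrino and A. Raposo Jr., \emph{Constants of the Kahane--Salem--Zygmund inequality asymptotically bounded by $1$}, J. Funct. Anal. \textbf{282} (2022), 109293.
\bibitem{PR2} D. Pellegrino and A. Raposo Jr., \emph{Upper bounds for the constants of Bennett's inequality and the Gale--Berlekamp switching game}, arXiv:2111.00445.
\bibitem{PR3} D. Pellegrino and A. Raposo Jr., \emph{Hilbertian Kahane--Salem--Zygmund inequalities: extremizers and quantitative gaps}, arXiv:2608.08246.
\bibitem{SZ} R. Salem and A. Zygmund, \emph{Some properties of trigonometric series whose terms have random signs}, Acta Math. \textbf{91} (1954), 245--301.
\bibitem{TS} R. Tomioka and T. Suzuki, \emph{Spectral norm of random tensors}, arXiv:1407.1870.
\bibitem{Var} N. Th. Varopoulos, \emph{On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory}, J. Funct. Anal. \textbf{16} (1974), 83--100.
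\end{thebibliography}
\end{document}
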